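\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Zk}{\overline{Z}}

\title{An Elementary Proof of the Exponential Rate of Almost Sure Convergence of Intrinsic Martingales in Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Iksanov and Meiners used exponential renewal measures to show that, under suitable conditions, the intrinsic martingale of a supercritical branching random walk approaches its limit exponentially fast almost surely. We prove their theorem from the martingale convergence theorem and one counting inequality, which is verified by a short induction. No associated random walk, change of measure or renewal theory is involved. The proof also shows that their additional assumption in the boundary case can be dropped.

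\medskip
\noindent 2020 Mathematics Subject Classification: Primary 60J80; Secondary 60G42, 60F15.
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

For a normalized supercritical Galton-Watson process, an offspring moment of order $p\in(1,2)$ determines an exponential rate of a.s.\ convergence to the limit; see Asmussen and Hering \cite[Section II.4]{AH}. Iksanov and Meiners \cite{IM} extended the sufficiency part of this result to branching random walks (BRW). The purpose of this note is to give a simpler proof of their theorem.

We first fix the model. Let $\mm=\sum_{i=1}^J\delta_{X_i}$ be a point process on $\R$, where $J=\infty$ is allowed and $\E J>1$. Individuals are labelled by words $u\in\V:=\bigcup_{n\ge0}\N^n$. We write $|u|$ for the length of $u$ and $u|k$ for its first $k$ letters. Each $u\in\V$ carries an independent copy $\mm(u)=\sum_{i=1}^{J(u)}\delta_{X_i(u)}$ of $\mm$. The BRW starts with the empty word $\varnothing$ at $S(\varnothing)=0$. If $u$ is born, then so are $ui$, $1\le i\le J(u)$, at the positions $S(ui)=S(u)+X_i(u)$. Put $Y_u:=e^{-S(u)}$ if $u$ is born and $Y_u:=0$ otherwise, and let $\F_n:=\sigma(\mm(u):|u|<n)$.

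With the usual normalization, the Laplace transform
\[
m(\theta)~:=~\E\sum_{i=1}^J e^{-\theta X_i},\qquad\theta\ge0,
\]
satisfies $m(1)=1$. The \emph{intrinsic martingale} $W_n:=\sum_{|u|=n}Y_u$, $n\in\N_0$, is then non-negative and has a finite a.s.\ limit $W$. Given $a>0$, the question is whether
\begin{equation}\label{eq:goal}
\sum_{n\ge0}e^{an}(W-W_n)\qquad\text{converges a.s.}
\end{equation}

Series of this kind with regularly varying coefficients were treated in \cite{Iks}. In \cite{AIPR}, \eqref{eq:goal} was obtained from $\mathcal L^p$-estimates when $\E W_1^p<\infty$ and $e^{ap}m(p)<1$ for some $p\in(1,2]$. The difficulty lies in the case $e^{ap}m(p)=1$, in which these estimates are no longer summable over the generations. Iksanov and Meiners \cite{IM} handle it by a truncation combined with the key renewal theorem for an exponentially tilted random walk, whose drift has to be positive. For the related problem of Biggins' martingales with complex parameter, Kolesko and Meiners \cite{KM} also allow zero drift, at the cost of a logarithmic factor in the moment condition. They use a barrier, ladder epochs and the Topchi\u{\i}-Vatutin inequality.

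Our proof retains the truncation of \cite{AH,IM}, and it borrows the barrier from \cite{BK,KM}. All the random walk theory is replaced by the induction in Section \ref{sec:count}.

\begin{Theorem}\label{thm:main}
Let $a>0$. Suppose that, for some $p\in(1,2)$,
\begin{equation}\label{eq:assumptions}
e^{ap}\,m(p)\le1\qquad\text{and}\qquad\E W_1^p<\infty.
\end{equation}
Then \eqref{eq:goal} holds.
\end{Theorem}

\begin{Rem}
Theorem 1.1 of \cite{IM} asserts \eqref{eq:goal} under three hypotheses:
\begin{itemize}
\item[(i)] $e^am^{1/r}(r)\le1$ for some $r\in(1,2)$;
\item[(ii)] $\E W_1^\vartheta<\infty$, where $\vartheta$ is the least $s>1$ with $e^{as}m(s)=1$;
\item[(iii)] if $a=-\log\inf_{s\ge1}m^{1/s}(s)$, then $-\log m(\vartheta)/\vartheta<-m'(\vartheta)/m(\vartheta)$, where $m'$ is the left derivative.
\end{itemize}
Under (i), the function $s\mapsto e^{as}m(s)$ is finite and continuous on $[1,r]$, exceeds $1$ at $s=1$ and is at most $1$ at $s=r$. Hence $1<\vartheta\le r<2$, and (ii) gives \eqref{eq:assumptions} with $p=\vartheta$. Thus Theorem \ref{thm:main} contains the theorem of \cite{IM} and makes (iii) unnecessary.
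\end{Rem}

\begin{Exa}[Gaussian displacements]
Fix $p\in(1,2)$. Let $J=2$, and let $X_1,X_2$ be normal with variance $\sigma^2=2p^{-2}\log2$ and mean $\log2+\sigma^2/2$. Then $m(\theta)=2^{(\theta-1)(\theta/p^2-1)}$, and $m^{1/\theta}(\theta)$ is minimal at $\theta=p$. For $a=(1-1/p)^2\log2$, conditions \eqref{eq:assumptions} hold, and hence so does \eqref{eq:goal}. Hypothesis (iii) fails here, since its two sides are equal.
\end{Exa}

Section \ref{sec:count} contains the counting inequality. Theorem \ref{thm:main} is deduced from it in Section \ref{sec:proof}.

\section{An upper bound for the counting function}\label{sec:count}

Put $Z_u:=e^{a|u|}Y_u$ and $L_i(u):=e^{a-X_i(u)}$, so that $Z_{ui}=Z_uL_i(u)$ for $i\le J(u)$. Let $\nu:=\E\sum_{i=1}^J\delta_{e^{a-X_i}}$ be the intensity measure of these factors. Supercriticality and the first condition in \eqref{eq:assumptions} say that
\begin{equation}\label{eq:nu}
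\nu((0,\infty))>1\qquad\text{and}\qquad\int y^p\,\nu(dy)\le1.
\end{equation}
Fix $K\ge1$, and kill each line of descent as soon as its weight exceeds $K$:
\[
\Zk_u~:=~Z_u\1_{\{Z_{u|k}\le K\text{ for }0\le k\le|u|\}},\qquad u\in\V.
\]
Then $\Zk_u$ is $\F_{|u|}$-measurable and hence independent of $\mm(u)$. Moreover, $\Zk_u\le K$, and $\Zk_{ui}\le\Zk_uL_i(u)$ for $i\le J(u)$.

\begin{Lemma}\label{lem:count}
Under \eqref{eq:nu}, there is a finite constant $C$, depending on $K$, such that
\[
\sum_{u\in\V}\Prob(\Zk_u>t)~\le~Ct^{-p}\qquad\text{for all }t>0.
\]
\end{Lemma}

Estimates of this type are known. They are usually obtained from the many-to-one formula and the potential of a killed random walk; see \cite[Section 2]{BK} and the proof of the main theorem in \cite{KM}. Skiredj and Berrada \cite{SB} use such counts, with no drift assumption, to study path sums of non-negative marks under a critical moment condition. Our contribution is the following direct proof. It strengthens the claim by subtracting a constant from $t^{-p}$. Branching multiplies this constant by a factor greater than one, and the gain pays for counting the ancestor.

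\begin{proof}[Proof of Lemma \ref{lem:count}]
By \eqref{eq:nu}, there is an $\varepsilon>0$ with $\mu:=\nu([\varepsilon,\infty))\in(1,\infty)$. Put $c:=(\varepsilon/K)^p$ and define $C$ by $Cc(\mu-1)=1$. It suffices to show that, for all $n\in\N_0$,
\begin{equation}\label{eq:induction}
G_n(t)~:=~\sum_{|u|<n}\Prob(\Zk_u>t)~\le~C\,(t^{-p}-c)^+,\qquad t>0.
\end{equation}
This is clear for $n=0$. Suppose that it holds for $n$. If $t\ge K$, then $G_{n+1}(t)=0$. Let $t<K$. Every individual other than the ancestor is a child $ui$, and $\Zk_{ui}>t$ requires $\Zk_u>t/L_i(u)$. Since $\Zk_u$ and $\mm(u)$ are independent,
\begin{align*}
G_{n+1}(t)
&~\le~1+\int G_n(t/y)\,\nu(dy)\\
&~\le~1+C\int\Big((y/t)^p-\min\{(y/t)^p,c\}\Big)\,\nu(dy)\\
&~\le~1+C\,(t^{-p}-\mu c)~=~C\,(t^{-p}-c).
\end{align*}
The last inequality follows from \eqref{eq:nu} and the fact that the minimum equals $c$ for $y\ge\varepsilon$. This proves \eqref{eq:induction}.
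\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The variables $W_1(u):=\sum_{i=1}^{J(u)}e^{-X_i(u)}$, $u\in\V$, are i.i.d.\ copies of $W_1$, and
\begin{equation}\label{eq:A}
A_n~:=~\sum_{k<n}e^{ak}(W_{k+1}-W_k)~=~\sum_{|u|<n}Z_u\,(W_1(u)-1).
\end{equation}
For fixed $K\ge1$, the corresponding sums for the killed process are
\[
M_n~:=~\sum_{|u|<n}D_u,\qquad\text{where}\quad D_u~:=~\Zk_u\,(W_1(u)-1).
\]
These series converge absolutely, a.s.\ and in $\mathcal L^1$, because $\E\sum_{|u|=k}Z_u=e^{ak}$. Since $\E(D_u\,|\,\F_{|u|})=0$, the sequence $(M_n,\F_n)_{n\in\N_0}$ is a martingale.

The next lemma is the classical truncation argument, expressed through a counting function as in \cite{JOP,CL}.

\begin{Lemma}\label{lem:L1}
Under \eqref{eq:assumptions}, $\sup_n\E|M_n|<\infty$.
\end{Lemma}

\begin{proof}
As $W_1(u)$ is independent of $\Zk_u$, Lemma \ref{lem:count} gives
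\[
\sum_{u\in\V}\Prob(|D_u|>t)~\le~Bt^{-p},\qquad t>0,
\]
with $B:=C\,\E|W_1-1|^p<\infty$. We integrate this bound and use $1<p<2$ to get
\[
s~:=~\sum_{u\in\V}\E\min\{D_u^2,|D_u|\}~\le~B\int_0^1 2t^{1-p}\,dt+B\int_1^\infty t^{-p}\,dt~<~\infty.
\]
Let $D_u':=D_u\1_{\{|D_u|\le1\}}$ and $D_u'':=D_u-D_u'$. Then
\[
D_u~=~\big(D_u'-\E(D_u'\,|\,\F_{|u|})\big)+\big(D_u''-\E(D_u''\,|\,\F_{|u|})\big).
\]
As $u$ ranges over $\V$, the first terms on the right are pairwise orthogonal. This follows from the centering for words of different lengths, and from conditional independence for words of the same length. Hence, for every finite $I\subset\V$,
\[
\E\Big|\sum_{u\in I}D_u\Big|~\le~\Big(\sum_{u\in I}\E(D_u')^2\Big)^{1/2}+2\sum_{u\in I}\E|D_u''|~\le~\sqrt s+2s.
\]
Now let $I$ increase to $\{u:|u|<n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:L1}, $(M_n)$ converges a.s.\ for each $K\in\N$. On the event $\{\sup_uZ_u\le K\}$ we have $A_n=M_n$ for all $n$. By \eqref{eq:nu}, $(\sum_{|u|=n}Z_u^p)_{n\in\N_0}$ is a non-negative supermartingale, so its paths are a.s.\ bounded. Therefore $\sup_uZ_u<\infty$ a.s., and $(A_n)$ converges a.s.

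It remains to pass from $(A_n)$ to the series in \eqref{eq:goal}. This step is known \cite[Remark 3.2]{AIPR}, and we include a proof. By \eqref{eq:A},
\[
e^{an}(W-W_n)~=~\sum_{j\ge0}e^{-aj}(A_{n+j+1}-A_{n+j}).
\]
Summation over $n<N$ yields
\[
\sum_{n<N}e^{an}(W-W_n)~=~\sum_{j\ge0}e^{-aj}(A_{N+j}-A_j).
\]
Whenever $(A_n)$ converges it is bounded, and the right-hand side then has a finite limit as $N\to\infty$ by dominated convergence.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AIPR}
G.~Alsmeyer, A.~Iksanov, S.~Polotskiy and U.~R\"osler.
Exponential rate of $L_p$-convergence of intrinsic martingales in supercritical branching random walks.
\emph{Theory Stoch. Process.}, 15(2):1--18, 2009. arXiv:0903.3935.

\bibitem{AH}
S.~Asmussen and H.~Hering.
\emph{Branching Processes}. Birkh\"auser, Boston, 1983.

\bibitem{BK}
D.~Buraczewski and K.~Kolesko.
Linear stochastic equations in the critical case.
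\emph{J. Difference Equ. Appl.}, 20, 2014. arXiv:1210.7732.

\bibitem{CL}
G.~Cohen and M.~Lin.
Almost sure convergence of weighted sums of independent random variables.
In \emph{Ergodic Theory}, Contemp. Math. 485. Amer. Math. Soc., 2009.

\bibitem{Iks}
A.~Iksanov.
On the rate of convergence of a regular martingale related to a branching random walk.
\emph{Ukrainian Math. J.}, 58, 2006. arXiv:math/0604440.

\bibitem{IM}
A.~Iksanov and M.~Meiners.
Exponential rate of almost sure convergence of intrinsic martingales in supercritical branching random walks.
\emph{J. Appl. Probab.}, 47, 2010. arXiv:0910.4246.

\bibitem{JOP}
B.~Jamison, S.~Orey and W.~Pruitt.
Convergence of weighted averages of independent random variables.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 4:40--44, 1965.

\bibitem{KM}
K.~Kolesko and M.~Meiners.
Convergence of complex martingales in the branching random walk: the boundary.
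\emph{Electron. Commun. Probab.}, 22, 2017. arXiv:1611.05220.

\bibitem{SB}
A.~Skiredj and I.~Berrada.
Persistent occupation and critical marked sums on branching random walks.
Preprint, 2026. arXiv:2610.33897.

\end{thebibliography}

\end{document}
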